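\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[margin=2.8cm,footskip=1cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Tper}{T_{\rm rel}^{\rm per}}
\newcommand{\Tfree}{T_{\rm rel}^{\rm f}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Relaxation time of the periodic $O(N)$ chain]{Relaxation time of the periodic $O(N)$ chain by comparison with a star}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

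\begin{abstract}
Caputo, Ott and Shapira showed that for $N\ge3$ the Langevin dynamics of the $O(N)$ model on a cycle of length $L$ has relaxation time at most $C(L)\beta$, with $C(L)=e^{CL\log L}$ when $N=3$. We give a short elementary proof, which yields the bound $L^{3NL}\beta$ for every $N\ge 3$ and every inverse temperature $\beta>0$. In polar coordinates around one spin, we multiply first the increments of the longitudes, and then the heights, by $L^{-2}$. The energy never exceeds its initial value along the way, and the problem is reduced to the model on a star graph, whose Gibbs measure is a product.
\end{abstract}

\maketitle

\section{Introduction}

At low temperature, a periodic chain of spins in $\bbS^{N-1}$ resembles a loop on the sphere, and its dynamics is sensitive to whether such loops can be contracted. For $N=2$ the winding number is an obstruction, and Cosco and Shapira \cite{CS} showed that it produces metastable states. For $N\ge3$ the sphere is simply connected, and the main theorem of Caputo, Ott and Shapira \cite[Theorem 1.3]{COS} says that the relaxation time is then at most linear in the inverse temperature. They give two constructions: a compactness argument for general $N$, and a quantitative one for $N=3$. The purpose of this note is to replace both by a single explicit path. The proof uses only calculus and the tensorization of variance.

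\subsection{Model and results}

Let $N,L\ge2$, and let $\nu_L$ be the uniform probability measure on $\Omega_L=(\bbS^{N-1})^L$. For $S=(S_1,\dots,S_L)\in\Omega_L$ put $S_0=S_L$. The periodic chain at inverse temperature $\beta>0$ has Hamiltonian and Gibbs measure
\[
H(S)=\sum_{i=1}^L(1-S_{i-1}\cdot S_i),\qquad \mu(dS)\propto e^{-\beta H(S)}\,\nu_L(dS).
\]
This Hamiltonian differs from the one in \cite{COS} by an additive constant. Write $D_i$ for the spherical gradient in the variable $S_i$, and $\norm{Df}^2=\sum_i\norm{D_if}^2$. The Langevin dynamics has Dirichlet form $\beta^{-1}\mu(\norm{Df}^2)$, so its relaxation time, or inverse spectral gap, is
\begin{equation}\label{eq:trel}
\Tper(L,\beta)=\beta\,\sup_f\frac{\Var_\mu(f)}{\mu(\norm{Df}^2)},
\end{equation}
with the supremum over smooth non-constant $f:\Omega_L\to\R$. The following statement contains both assertions of \cite[Theorem 1.3]{COS}.

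\begin{theorem}[Periodic chain, $N\ge3$]\label{th:main}
For all $N\ge3$, $L\ge2$ and $\beta>0$,
\[
\Tper(L,\beta)\le L^{3NL}\,\beta .
\]
In particular, the Heisenberg chain $(N=3)$ satisfies $\Tper(L,\beta)\le e^{9L\log L}\beta$.
\end{theorem}

The bound also holds in the degenerate case $L=1$, where $H=0$ and the relaxation time is $\beta/(N-1)$. For $N\ge4$, no explicit constant is given in \cite{COS}.

Theorem \ref{th:main} is proved in Sections \ref{sec:star} and \ref{sec:cycle}. Section \ref{sec:compl} adds three complements, on which the theorem does not depend. Below, $\Tfree$ is the relaxation time with free boundary conditions, that is, with the term $i=1$ removed from $H$.

\begin{proposition}[Free boundary, $XY$ model, large $N$]\label{prop:compl}
Let $L\ge2$ and $\beta>0$.
\begin{enumerate}
\item For all $N\ge2$, $\Tfree(L,\beta)\le4\pi^2NL^2\beta$.
\item For $N=2$, there is $c(L)>0$, depending only on $L$, such that
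\[
c(L)\,\beta\, e^{(2-21/L)\beta}\le\Tper(L,\beta)\le8\pi^2L^2\beta\, e^{2\beta}.
\]
\item For $N\ge L+2$, $\Tper(L,\beta)\le L\beta$.
\end{enumerate}
\end{proposition}

The first two items recover Theorems 1.1 and 1.2 of \cite{COS}, with smaller powers of $\beta$ in the upper bounds. The third concerns the dependence on $N$, which is kept fixed in \cite[Section 4]{COS}. Together with Theorem \ref{th:main}, it shows that the single constant $C(L)=L^{3L(L+1)}$ works for all $N\ge3$.

\subsection{Discussion and open problems}

Our framework comes from \cite{COS}. It is a continuous form of the canonical path method \cite{Sinclair}, in which one bounds the energy, the entropy and the speed of a deformation of the chain. We also borrow from \cite{COS} the parametrization by products of rotations, followed by tensorization, and the idea of flattening the chain by turning arcs about the axis of one spin. Step 1 of our path is a simultaneous version, in any dimension, of their local alignment \cite[Section 4.4]{COS}.

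The simplification has two sources. The first is the contraction of the flattened chain. In \cite{COS} the spins are pulled off a great circle towards one of its two poles. This calls for a finite cover of the configuration space, a second order analysis to select the pole, and a final rotation. For general $N$ it also calls for the gradient flow and its critical points. We contract towards the spin $S_0$ itself, linearly in the heights $1-S_0\cdot S_i$, and one application of Cauchy--Schwarz controls the energy (Lemma \ref{lem:edge}). For spins on a common meridian, that lemma is an instance of the joint concavity of $uv+\sqrt{(1-u^2)(1-v^2)}$, a fact known from the study of quantum fidelity \cite{MNMFL}.

The second is the end of the path. In \cite{COS} the spins arrive in a small cap, where convexity of $H$ and a Riemannian Brascamp--Lieb inequality are invoked.\footnote{That step needs additional care, because $H$ is not geodesically convex on a product of caps, however small. Take spins in the cap, not all equal, and all orthogonal to a unit vector $z$. Along the geodesic $S_i(u)=\cos u\,S_i+\sin u\,z$ one has $H(S(u))=\cos^2u\,H(S)$, which is strictly concave near $u=0$.} We instead use the path to compare two models, in the spirit of \cite{DSC}. The second model lives on the star graph centered at $S_0$, and its Poincar\'e inequality reduces to the easiest case of the weighted Hardy inequality \cite{Muckenhoupt}.

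Among related results, Markdahl, Thunberg and Gon\c{c}alves \cite{MTG} showed that for $N\ge3$ all non-aligned critical points of the energy are unstable, on any connected graph. There are general criteria that turn information of this kind into a Poincar\'e inequality \cite{Capel,MS}, under non-degeneracy assumptions and for large $\beta$. In the continuum, Lin and Wu \cite{LW} recently proved a logarithmic Sobolev inequality for Brownian loops of fixed duration on the sphere. None of these results is used here.

The order in $\beta$ in Theorem \ref{th:main} is sharp: taking $f=\sum_iS_i\cdot\e_1$ in \eqref{eq:trel} gives $\liminf_{\beta\to\infty}\beta^{-1}\Tper(L,\beta)\ge L/(N-1)$. We expect that $L^{3NL}$ can be replaced by a polynomial in $L$. Our method cannot give this, since it pays a Jacobian factor for each spin.

\section{$O(N)$ on the star}\label{sec:star}

Here and in Section \ref{sec:cycle} we assume $N\ge3$. Define the \emph{heights} $h_i=1-S_0\cdot S_i\in[0,2]$, so that $h_0=h_L=0$, and the star model
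\[
H^\star(S)=4\sum_{i=1}^{L-1}h_i,\qquad \mu^\star(dS)\propto e^{-\beta H^\star(S)}\,\nu_L(dS).
\]
The two Hamiltonians are comparable:
\begin{equation}\label{eq:compare}
\eps H^\star\le H\le H^\star,\qquad\text{where }\eps=L^{-2}.
\end{equation}
Indeed, $1-S_i\cdot S_j=\frac12\norm{S_i-S_j}^2$. The triangle inequality through $S_0$ gives $1-S_{i-1}\cdot S_i\le2h_{i-1}+2h_i$, whence $H\le H^\star$. Joining $S_0$ to $S_i$ along both arcs of the cycle gives $2\norm{S_i-S_0}\le\sum_j\norm{S_j-S_{j-1}}$, whence $4h_i\le LH$ by Cauchy--Schwarz.

\subsection{Coordinates}\label{sec:coord}

Let $\e_1,\dots,\e_N$ be the standard basis, and $r_j(\alpha)$ the rotation by $\alpha$ in the oriented plane $(\e_j,\e_{j+1})$. By a \emph{rotation of type $k$} we mean a random matrix
\[
R=r_{N-1}(\alpha_{N-1})\cdots r_{k+1}(\alpha_{k+1})\,r_k(\alpha_k)
\]
with independent angles, where $\alpha_{N-1}$ is uniform on $[-\pi,\pi]$ and, for $j<N-1$, $\alpha_j$ has density proportional to $\sin^{N-1-j}\alpha$ on $[0,\pi]$. These angles are the usual spherical coordinates of $R\e_k$, which is therefore uniform on the unit sphere of $\operatorname{span}(\e_k,\dots,\e_N)$. The matrix $R$ fixes $\e_1,\dots,\e_{k-1}$, and $\e_k\cdot R\e_k=\cos\alpha_k$. We call $\alpha_k$ its \emph{leading angle}.

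Take, all independent, a rotation $Q$ of type $1$, rotations $R_1,\dots,R_{L-1}$ of type $2$ with leading angles $\phi_1,\dots,\phi_{L-1}$, and angles $\theta_1,\dots,\theta_{L-1}$ with density proportional to $\sin^{N-2}\theta$ on $[0,\pi]$. Expectation over these variables is written $\E$. Set
\begin{equation}\label{eq:coord}
S_0=Q\e_1,\qquad S_i=QR_1\cdots R_i\,(\cos\theta_i\,\e_1+\sin\theta_i\,\e_2),\quad 1\le i<L.
\end{equation}
Thus $h_i=1-\cos\theta_i$. When $N=3$, $\theta_i$ and $\phi_1+\dots+\phi_i$ are the colatitude and the longitude of $S_i$, with $S_0$ as north pole.

The configuration \eqref{eq:coord} has law $\nu_L$. To see this, note that given $R_1,\dots,R_{i-1}$, the vector $\omega_i=R_1\cdots R_i\e_2$ is uniform on the unit sphere of $\e_1^\perp$. Hence the vectors $\cos\theta_i\,\e_1+\sin\theta_i\,\omega_i$ are independent and uniform on $\bbS^{N-1}$. Conditionally on $Q$, so are their images $S_1,\dots,S_{L-1}$.

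We refer to the $n=(N-1)L$ angles entering \eqref{eq:coord} as the \emph{coordinates}, and list them as $x_1,\dots,x_n$. Each of them acts on a given spin through at most one plane rotation, so
\begin{equation}\label{eq:lip}
\norm{\partial S_i/\partial x_k}\le1\qquad\text{for all }i,k.
\end{equation}
Finally, $S_{i-1}\cdot S_i=\cos\theta_{i-1}\cos\theta_i+\sin\theta_{i-1}\sin\theta_i\cos\phi_i$ for $1\le i\le L$, with the convention $\theta_0=\theta_L=\phi_L=0$. In terms of the heights,
\begin{equation}\label{eq:ham}
H=\sum_{i=1}^LU(h_{i-1},h_i,\phi_i),\qquad U(a,b,\phi)=a+b-ab-\cos\phi\,\sqrt{ab(2-a)(2-b)}.
\end{equation}

\subsection{Poincar\'e inequality for the star}

\begin{lemma}\label{lem:star}
Let $K=4\pi^2NL^2$. For all $\beta>0$ and all smooth $f:\Omega_L\to\R$,
\[
\Var_{\mu^\star}(f)\le K\,\mu^\star(\norm{Df}^2).
\]
\end{lemma}

\begin{proof}
Let $p$ be a probability density on an interval $I$ of length at most $2\pi$. Suppose that $p$ is unimodal, that is, non-decreasing up to some $m\in I$ and non-increasing afterwards. Then $p(x)\le p(y)$ whenever $y$ lies between $m$ and $x$. For smooth $g$, Cauchy--Schwarz therefore gives $(g(x)-g(m))^2p(x)\le2\pi\int_I(g')^2p$. Integrating in $x$,
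\begin{equation}\label{eq:hardy}
\Var_p(g)\le4\pi^2\int_I(g')^2p .
\end{equation}

After tilting by $e^{-\beta H^\star}\propto\prod_ie^{4\beta\cos\theta_i}$, the coordinates are still independent. Each is uniform, or has density proportional to $\sin^a x\,e^{b\cos x}$ on $[0,\pi]$ with $a,b\ge0$. This density is unimodal: its derivative has the sign of $a\cos x-b\sin^2x$, which is non-increasing on $[0,\pi/2]$ and non-positive on $[\pi/2,\pi]$. By the tensorization of variance and \eqref{eq:hardy}, $\Var_{\mu^\star}(f)$ is at most $4\pi^2$ times the tilted expectation of $\sum_k(\partial f/\partial x_k)^2$. By \eqref{eq:lip}, each of these $n\le NL$ terms is at most $(\sum_i\norm{D_if})^2\le L\norm{Df}^2$.
\end{proof}

\section{$O(N)$ on the cycle}\label{sec:cycle}

\subsection{General strategy}

The next lemma is a variant of \cite[Lemma 4.1]{COS} in which the star takes the place of the cap. Throughout, $S$ is the random configuration \eqref{eq:coord}.

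\begin{lemma}\label{lem:path}
Let $(\Phi_\tau)_{\tau\in[0,1]}$ be a random path in $\Omega_L$ with $\Phi_0=S$, almost surely continuous and piecewise $C^1$. Assume that, for some constants $J$ and $v$ and for all $\tau$:
\begin{enumerate}
\item \emph{(Energy)} $H(\Phi_\tau)\le H(S)$ and $H^\star(\Phi_1)\le H(S)$;
\item \emph{(Entropy)} $\E[g(\Phi_\tau)]\le J\,\nu_L(g)$ for all measurable $g\ge0$;
\item \emph{(Speed)} $\norm{\partial_\tau\Phi_\tau}\le v$ in the Euclidean norm of $\R^{NL}$, where the derivative exists.
\end{enumerate}
Then $\Tper(L,\beta)\le2J(v^2+K)\,\beta$.
\end{lemma}

\begin{proof}
Given a smooth $f$, put $c=\mu^\star(f)$ and $A=\nu_L(\norm{Df}^2e^{-\beta H})$. Integrating along the path and using the three assumptions,
\[
\E\big[(f(S)-f(\Phi_1))^2e^{-\beta H(S)}\big]\le v^2\int_0^1\E\big[\norm{Df(\Phi_\tau)}^2e^{-\beta H(\Phi_\tau)}\big]\,d\tau\le Jv^2A .
\]
At the endpoint we use, in this order, (1), (2), Lemma \ref{lem:star} and $H\le H^\star$:
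\begin{align*}
\E\big[(f(\Phi_1)-c)^2e^{-\beta H(S)}\big]
&\le\E\big[(f(\Phi_1)-c)^2e^{-\beta H^\star(\Phi_1)}\big]
\le J\,\nu_L\big((f-c)^2e^{-\beta H^\star}\big)\\
&\le JK\,\nu_L\big(\norm{Df}^2e^{-\beta H^\star}\big)\le JKA .
\end{align*}
Hence $\nu_L((f-c)^2e^{-\beta H})\le2J(v^2+K)A$. Divide by $\nu_L(e^{-\beta H})$ and recall that $\Var_\mu(f)\le\mu((f-c)^2)$.
\end{proof}

\subsection{Constructing the path}

The construction rests on the behavior of the edge energy in \eqref{eq:ham} when the heights are scaled.

\begin{lemma}\label{lem:edge}
If $a,b\in[0,2]$, $t\in[0,1]$ and $\cos\phi\ge0$, then
\[
U(ta,tb,\phi)\le t\,U(a,b,\phi)+t(1-t)(1-\cos\phi)\,ab .
\]
\end{lemma}

\begin{proof}
Write $2-ta=(2-a)+(1-t)a$, and likewise for $b$. By Cauchy--Schwarz,
\[
\sqrt{(2-ta)(2-tb)}\ge\sqrt{(2-a)(2-b)}+(1-t)\sqrt{ab}.
\]
Insert this in $U(ta,tb,\phi)=t\big[a+b-tab-\cos\phi\,\sqrt{ab}\,\sqrt{(2-ta)(2-tb)}\,\big]$.
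\end{proof}

For $s,t\in[\eps,1]$, let $S^{s,t}$ be the configuration obtained from \eqref{eq:coord} by the substitutions
\[
\phi_i\mapsto s\phi_i,\qquad h_i\mapsto th_i,\qquad 1\le i<L,
\]
all other coordinates being left as they are. The path is $\Phi_\tau=S^{s,t}$, where $(s,t)$ travels along the two segments $(1,1)\to(\eps,1)\to(\eps,\eps)$.

\subsubsection*{Step 1: Folding towards a meridian}
For $\tau\in[0,\frac12]$ we take $t=1$, and let $s$ decrease linearly from $1$ to $\eps$. Since $U$ is non-decreasing in $|\phi|\in[0,\pi]$, we have $H(S^{s,1})\le H(S)$.

\subsubsection*{Step 2: Contracting towards $S_0$}
For $\tau\in[\frac12,1]$ we take $s=\eps$ and $t=\cos^2u$, where $u$ increases linearly from $0$ to $\arccos(1/L)$. Now $|\eps\phi_i|\le\pi/L^2\le2/L\le1$, so $\cos(\eps\phi_i)\ge0$ and $1-\cos(\eps\phi_i)\le2\eps$. Using $h_{i-1}\le2$ and \eqref{eq:compare},
\[
\sum_{i=1}^L\big(1-\cos(\eps\phi_i)\big)h_{i-1}h_i\le4\eps\sum_{i=1}^Lh_i=\eps H^\star(S^{\eps,1})\le H(S^{\eps,1}).
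\]
Summing Lemma \ref{lem:edge} over the edges, we get
\[
H(S^{\eps,t})\le\big(t+t(1-t)\big)H(S^{\eps,1})\le H(S^{\eps,1})\le H(S).
\]
At the end of the path, $H^\star(S^{\eps,\eps})=\eps H^\star(S)\le H(S)$, again by \eqref{eq:compare}. The energy condition of Lemma \ref{lem:path} is thus satisfied.

\subsection{Spectral gap: proof of Theorem \ref{th:main}}

It remains to find $J$ and $v$.

\subsubsection*{Entropy}
Let $w$ be a density on an interval $I\ni0$, and let $k\ge0$ be such that $w(\lambda x)\ge\lambda^kw(x)$ for all $x\in I$ and $\lambda\in[\eps,1]$. For such $\lambda$ and all $g\ge0$,
\[
\int_Ig(\lambda x)w(x)\,dx\le\lambda^{-k}\int_Ig(\lambda x)w(\lambda x)\,dx\le\eps^{-k-1}\int_Ig(x)w(x)\,dx .
\]
This applies to $h_i$, whose density is proportional to $(h(2-h))^{(N-3)/2}$, with $k=(N-3)/2$. It applies to $\phi_i$ with $k=N-3$. Indeed, $\phi_i$ is uniform on $[-\pi,\pi]$ if $N=3$; otherwise its density is proportional to $\sin^{N-3}\phi$ on $[0,\pi]$, where the sine is concave. Since the coordinates are independent and are rescaled separately, the entropy condition holds with
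\[
J=\big(\eps^{-(N-1)/2}\,\eps^{-(N-2)}\big)^{L-1}=L^{(3N-5)(L-1)}.
\]

\subsubsection*{Speed}
In Step 1, each angle $s\phi_i$ changes at rate at most $2\pi$. In Step 2, the polar angle $\vartheta_i$ corresponding to the height $th_i$ is given by $\sin(\vartheta_i/2)=\cos u\,\sin(\theta_i/2)$. It is smooth in $u$ when $\theta_i<\pi$, which holds almost surely. Since $\cos(\vartheta_i/2)\ge\sin u$,
\[
\Big|\frac{d\vartheta_i}{du}\Big|=\frac{2\sin u\,\sin(\theta_i/2)}{\cos(\vartheta_i/2)}\le2 ,
\]
while $du/d\tau\le\pi$. So at any time fewer than $L$ coordinates move, each at rate at most $2\pi$. By \eqref{eq:lip} every spin has speed at most $2\pi L$, and we may take $v^2=4\pi^2L^3$.

\subsubsection*{Conclusion}
For $N\ge3$ and $L\ge2$,
\[
2(v^2+K)=8\pi^2L^2(L+N)\le80NL^3\le8^NL^3\le L^{3N+3}.
\]
Lemma \ref{lem:path} now gives $\Tper(L,\beta)\le L^{3NL-5L+8}\beta\le L^{3NL}\beta$. \qed

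\section{Complements: proof of Proposition \ref{prop:compl}}\label{sec:compl}

\subsection{Free boundary conditions}

Following \cite[Section 2]{COS}, put $S_i=Q_1\cdots Q_i\e_1$, where the $Q_i$ are independent rotations of type $1$. This makes sense for all $N\ge2$. As in Section \ref{sec:coord}, $S$ has law $\nu_L$, there are $(N-1)L$ coordinates, and \eqref{eq:lip} holds. For $i\ge2$, $S_{i-1}\cdot S_i$ is the cosine of the leading angle of $Q_i$. After tilting by the free Boltzmann weight, the coordinates are therefore independent. Their densities are of the form met in Lemma \ref{lem:star} or, if $N=2$, proportional to $e^{b\cos x}$ on $[-\pi,\pi]$ with $b\ge0$. All are unimodal, and the proof of that lemma gives $\Tfree(L,\beta)\le K\beta$.

\subsection{$XY$ model on the cycle}

We condense the arguments of \cite[Section 3]{COS}. The free and periodic Hamiltonians differ by a function with values in $[0,2]$. Comparing densities in $\Var_\mu(f)=\inf_c\mu((f-c)^2)$ and in the Dirichlet form, as in \cite{HS}, gives $\Tper\le e^{2\beta}\Tfree$. This is the upper bound.

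For $L\le10$ the lower bound follows from the test function $S_1\cdot\e_1$, which gives $\Tper\ge\beta$. Let $L\ge11$. On $\{H<2\}$ no two neighbors are antipodal, so the winding number $\mathcal W$ of the chain is well defined and locally constant there. Fix a smooth $\chi$ that equals $1$ on $[0,2-1/L]$ and vanishes on $[2-1/(2L),\infty)$, and put $f=\chi(H)\sgn(\mathcal W)$. This function is smooth, and $\mu(f)=0$ by reflection symmetry. Its gradient is bounded in terms of $L$ and vanishes where $H<2-1/L$. Moreover, $f=1$ on the open set $\{H<20/L,\ \mathcal W=1\}$, which contains the configuration of equally spaced spins. Hence $\Var_\mu(f)\ge c(L)\,e^{(2-21/L)\beta}\mu(\norm{Df}^2)$.

\subsection{Large $N$}

Let $N\ge L+2$. View $S$ as an $N\times L$ matrix and let $G=S^{\mathsf T}S$. We use three classical facts.
\begin{itemize}
\item[(a)] Under $\nu_L$, $G$ has density proportional to $(\det G)^{(N-L-1)/2}$ on the convex set of positive definite matrices with unit diagonal \cite[Section 5.1]{Muirhead}.
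\item[(b)] For a probability density $e^{-V}$ on an open convex set, with $V$ smooth and of positive definite Hessian, the variance of a bounded smooth $g$ is at most the mean of $\sup_{X\ne0}(\partial_Xg)^2/\partial_X^2V$. This is the Brascamp--Lieb inequality \cite{BL}.
\item[(c)] The Laplacian on $SO(N)$, for the bi-invariant metric in which the matrices $M_{ab}=\e_a\e_b^{\mathsf T}-\e_b\e_a^{\mathsf T}$, $a<b$, are orthonormal, has spectral gap $N-1$.
\end{itemize}
Let $\bar f(S)$ be the Haar average of $f(OS)$ over $O\in SO(N)$. Since $\mu$ is rotation invariant, $\Var_\mu(f)=\mu((f-\bar f)^2)+\Var_\mu(\bar f)$ and $\mu(\norm{D\bar f}^2)\le\mu(\norm{Df}^2)$. By Cauchy--Schwarz and Lagrange's identity, $\sum_{a<b}(\sum_iD_if\cdot M_{ab}S_i)^2\le L\norm{Df}^2$. So (c) gives $\mu((f-\bar f)^2)\le\frac L{N-1}\mu(\norm{Df}^2)$.

Since $N>L$, we can write $\bar f=g(G)$, with $g$ smooth where $G$ is positive definite. Let $e^{-V}$ be the density of $G$ under $\mu$. For a symmetric $X$ with zero diagonal, $Y=\frac12SG^{-1}X$ is tangent to $\Omega_L$ at $S$ and satisfies $S^{\mathsf T}Y+Y^{\mathsf T}S=X$. Thus $|\partial_Xg|\le\norm{D\bar f}\,\norm Y$. Now $H$ is affine in $G$, and the eigenvalues of $G$ are at most $L$, so (a) yields
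\[
\partial_X^2V=\frac{N-L-1}2\,\tr(G^{-1}XG^{-1}X)\ge\frac1{2L}\tr(XG^{-1}X)=\frac2L\norm Y^2 .
\]
By (b), $\Var_\mu(\bar f)\le\frac L2\mu(\norm{Df}^2)$. The claim follows, since $\frac L{N-1}+\frac L2\le L$. \qed

\begin{thebibliography}{10}

\bibitem{BL}
H.~J. Brascamp and E.~H. Lieb.
\newblock On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation.
\newblock {\em J. Funct. Anal.}, 22:366--389, 1976.

\bibitem{Capel}
\'A. Capel, M. Castrill\'on L\'opez, S. Iblisdir, A. Lucia, P. P\'aez Velasco, and D. P\'erez Garc\'ia.
\newblock Rapid mixing for Gibbs measures in Riemannian manifolds.
\newblock arXiv:2606.13453, 2026.

\bibitem{COS}
P. Caputo, S. Ott, and A. Shapira.
\newblock Relaxation time and topology in 1D $O(N)$ models.
\newblock arXiv:2407.12610, 2024.

\bibitem{CS}
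C. Cosco and A. Shapira.
\newblock Topologically induced metastability in a periodic XY chain.
\newblock {\em J. Math. Phys.}, 62(4), 2021.

\bibitem{DSC}
P. Diaconis and L. Saloff-Coste.
\newblock Comparison theorems for reversible Markov chains.
\newblock {\em Ann. Appl. Probab.}, 3:696--730, 1993.

\bibitem{HS}
R. Holley and D. Stroock.
\newblock Logarithmic Sobolev inequalities and stochastic Ising models.
\newblock {\em J. Stat. Phys.}, 46:1159--1194, 1987.

\bibitem{LW}
X. Lin and B. Wu.
\newblock The logarithmic Sobolev inequality on the based loop space over a sphere.
\newblock arXiv:2612.45752.

\bibitem{MTG}
J. Markdahl, J. Thunberg, and J. Gon\c{c}alves.
\newblock Almost global consensus on the $n$-sphere.
\newblock {\em IEEE Trans. Automat. Control}, 63:1664--1675, 2018.

\bibitem{MNMFL}
P.~E.~M.~F. Mendon\c{c}a, R.~d.~J. Napolitano, M.~A. Marchiolli, C.~J. Foster, and Y.-C. Liang.
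\newblock Alternative fidelity measure for quantum states.
\newblock arXiv:0806.1150, 2008.

\bibitem{MS}
G. Menz and A. Schlichting.
\newblock Poincar\'e and logarithmic Sobolev inequalities by decomposition of the energy landscape.
\newblock {\em Ann. Probab.}, 42:1809--1884, 2014.

\bibitem{Muckenhoupt}
B. Muckenhoupt.
\newblock Hardy's inequality with weights.
\newblock {\em Studia Math.}, 44:31--38, 1972.

\bibitem{Muirhead}
R.~J. Muirhead.
\newblock {\em Aspects of Multivariate Statistical Theory}.
\newblock Wiley, 1982.

\bibitem{Sinclair}
A. Sinclair.
\newblock Improved bounds for mixing rates of Markov chains and multicommodity flow.
\newblock {\em Combin. Probab. Comput.}, 1:351--370, 1992.

\end{thebibliography}

\end{document}
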